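# A short proof of the degree formula for quantized rank $r$ matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Jakobsen–Jøndrup formula for the degree of a quantum determinantal ring, over any field and at any root of unity. The division ring of fractions is generated by minors that commute up to powers of $q$. Its dimension over its centre is therefore found by counting the solutions of one linear system modulo $m$, and a triangular substitution solves that system. We also prove the accompanying localization theorem and extend the formula to rectangular matrices.

## 1. Statement and previous work

Let $k$ be a field, $q\in k^\times$ and $1\le r\le p\le n$. The algebra $M=M_q(n,p)$ has generators $Z_{ij}$ ($1\le i\le n$, $1\le j\le p$) and, for $i<s$ and $j<t$, relations
$$Z_{ij}Z_{it}=qZ_{it}Z_{ij},\qquad Z_{ij}Z_{sj}=qZ_{sj}Z_{ij},\qquad Z_{it}Z_{sj}=Z_{sj}Z_{it},$$
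$$Z_{ij}Z_{st}=Z_{st}Z_{ij}+(q-q^{-1})Z_{it}Z_{sj}.$$
The quantum minor on rows $I=\{i_1<\dots<i_l\}$ and columns $J=\{j_1<\dots<j_l\}$ is
$$[I|J]=\sum_{\sigma\in S_l}(-q)^{\ell(\sigma)}Z_{i_1j_{\sigma(1)}}\cdots Z_{i_lj_{\sigma(l)}}.$$
We use the following notation.

- $R$ is the quotient of $M$ by the ideal generated by the minors of size $r+1$.
- $D$ is the set of cells $(i,j)$ with $\min(i,j)\le r$, so $|D|=r(n+p-r)$.
- $A$ is the subalgebra of $M$ generated by the $Z_{ij}$ with $(i,j)\in D$.
- $d=[1,\dots,r\,|\,1,\dots,r]$.

For $p=n$, the algebras $R$ and $A$ are called $M_q^{r+1}(n)$ and $A_{n,r}$ in [JJ]. We write $\deg$ for the PI degree.

**Theorem 1.**

**(a)** *Let $p=n$, let $q$ have finite order $m$, and let $m'$ be the order of $q^2$. Put $N=nr-r(r+1)/2$. Then*
$$\deg R=\deg A=m^{n-1}(m')^{N-(n-1)}.$$
*In particular, the degree is $m^{nr-r(r+1)/2}$ when $m$ is odd.*

**(b)** *For all $p$ and all $q\ne0$, the map $A\to R$ is injective and induces an isomorphism $A[d^{-1}]\cong R[d^{-1}]$.*

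### Previous proofs

Jakobsen and Zhang [JZ] treated $r=n$. Jakobsen and Jøndrup [JJ] proved Theorem 1 for square matrices in characteristic zero. They follow the degree through a tower of Ore extensions, using several families of explicit central elements. For (b) they use representations of $U_q(\mathfrak{gl}_n)$ and a theorem on the dimension of $R$.

The simplest later proof of (a) that I know is that of Bell, Launois and Rogers [BLR], which allows any characteristic. It combines four results:

1. the deleting derivations theorem at roots of unity [H] (see also [LLR]);
2. the De Concini–Procesi formula for quantum affine spaces [DP];
3. the description of the kernel of the commutation matrix by a toric permutation [BCL];
4. their own theorem that the invariant factors of this matrix are powers of $2$.

That $R$ is a domain is a theorem of Goodearl and Lenagan [GL], proved with a quantum straightening law.

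### What is new

The contribution is the proof. The degree is computed in §3 by three short lemmas, for odd and even $m$ together. There is no deletion of derivations, no construction of central elements, no toric permutation and no analysis of invariant factors. Part (a) does not depend on part (b).

In §4 we prove that $R$ is a domain, and then (b), without a straightening law. Thus no theorem about quantum determinantal rings is assumed. In §5 the same count gives the degree for all $n,p,r,m$.

Several ingredients have precedents. Lemma 1 is the division ring form of [DP, §7]. The commutation of the minors in Lemma 2 is known, as is the method of reading the exponents from their diagonals ([JZ], [JP, §2]). Similar minors are used in [BLR, §4] to construct a representation once the degree is known. Row and column sums are used over $\mathbb Q$ in [BCL]. The map in §4 is that of [GL], and the counting there adapts Sturmfels' commutative argument [S].

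## 2. Standard facts

Call a matrix over a $k$-algebra a *$q$-matrix* if its entries satisfy the relations of $M$. Submatrices and transposes of $q$-matrices are $q$-matrices. We order cells row by row, from left to right. We use the following textbook facts; see [PW] for (F1)–(F3) and [MR, Chapters 8 and 13] for (F4).

**(F1)** The ordered monomials $Z^u$, $u\in\mathbb N^{n\times p}$, form a basis of $M$.

**(F2)** The quantum determinant of a square $q$-matrix commutes with its entries and is unchanged by transposition.

**(F3)** If $X$ and $Y$ are $q$-matrices of sizes $n\times r$ and $r\times p$, and the entries of $X$ commute with those of $Y$, then $XY$ is a $q$-matrix. Its minors are $[I|J]_{XY}=\sum_L[I|L]_X[L|J]_Y$, summed over $L\subseteq\{1,\dots,r\}$ with $|L|=|I|$.

**(F4)** A domain $B$ of finite Gelfand–Kirillov dimension has a division ring of fractions $\operatorname{Frac}B$. If this is finite-dimensional over its centre, the dimension is $(\deg B)^2$.

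By (F1), all subalgebras and quotients of $M$ have finite Gelfand–Kirillov dimension. The only other result we quote is the Robinson–Schensted–Knuth correspondence, stated in §4.

**Leading exponents.** Order exponents lexicographically. The *leading exponent* of a nonzero $f\in M$ is the largest $u$ such that $Z^u$ occurs in $f$. That of $[I|J]$ is $e_{i_1j_1}+\dots+e_{i_lj_l}$, where the $e_{ij}$ are the unit matrices.

Define an alternating form $\omega$ on $\mathbb Z^{n\times p}$ by
$$\omega(e_{ij},v)=\sum_{b>j}v_{ib}-\sum_{b<j}v_{ib}+\sum_{a>i}v_{aj}-\sum_{a<i}v_{aj}.$$
Swapping two adjacent letters of a word in the generators multiplies it by the power of $q$ prescribed by $\omega$. It may also add a multiple of a word of the same length and smaller exponent. Induction on the exponent therefore gives:

**(L)** If $f$ and $g$ have leading exponents $u$ and $v$, then $fg$ and $gf$ both have leading exponent $u+v$. The leading coefficient of $fg$ is $q^{\omega(u,v)}$ times that of $gf$.

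In particular, $M$ and $A$ are domains. So is $R$, by Proposition 4 below, whose proof does not use §3.

## 3. The degree

When $q$ has finite order $m$, put $G=\mathbb Z/m$ and
$$K=\{v\in G^D:\ \omega(e_{ij},v)=0\text{ for all }(i,j)\in D\}.$$
Here arrays on $D$ are extended by zero outside $D$.

### Step 1. Division rings with $q$-commuting generators

**Lemma 1.** *Let $q$ have order $m$, and let $(u_a)$ be a basis of $\mathbb Z^D$. Suppose a division $k$-algebra $F$ is generated, as a division algebra, by nonzero elements $x_a$ with $x_ax_b=q^{\omega(u_a,u_b)}x_bx_a$. Then $F$ has dimension $m^{|D|}/|K|$ over its centre $C$.*

*Proof.* For $v=\sum v_au_a$, the monomial $\prod x_a^{v_a}$ is a joint eigenvector of the $C$-linear maps $y\mapsto x_ayx_a^{-1}$, with eigenvalues $q^{\omega(u_a,v)}$. Exactly $m^{|D|}/|K|$ lists of eigenvalues occur. Monomials with distinct lists are linearly independent over $C$, and two monomials with the same list have a central quotient.

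So the $C$-span of the monomials has dimension $m^{|D|}/|K|$. It is a finite-dimensional $C$-subalgebra of $F$, hence a division algebra, hence all of $F$. ∎

### Step 2. The generators

Let $\Delta_{ij}$ be the minor of size $\min(i,j)$ on consecutive rows and columns whose lower right corner is $(i,j)$. Put $\Delta_{ij}=1$ if $i=0$ or $j=0$. The leading exponent of $\Delta_{ij}$ is
$$u_{ij}=e_{ij}+e_{i-1,j-1}+\cdots.$$
By triangularity, the $u_{ij}$ with $(i,j)\in D$ form a basis of $\mathbb Z^D$.

**Lemma 2.** *For every $q\neq0$:*

1. *$\Delta_{ij}\Delta_{st}=q^{\omega(u_{ij},u_{st})}\Delta_{st}\Delta_{ij}$.*
2. *The $\Delta_{ij}$ with $(i,j)\in D$ are nonzero in $A$ and in $R$. They generate each of $\operatorname{Frac}A$ and $\operatorname{Frac}R$ as a division algebra.*

*Proof.* (1) By (L), it suffices to show that the two minors commute up to some scalar. After interchanging them and transposing if necessary, we may assume that $j$ is the largest of $i,j,s,t$. Then $\Delta=\Delta_{ij}$ is the determinant of the block $X$ on rows $1,\dots,i$ and columns $j-i+1,\dots,j$. We claim that
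$$Z_{ab}\,\Delta=q^{\chi(a\le i)-\chi(b>j-i)}\,\Delta\, Z_{ab}\qquad(b\le j),\tag{1}$$
where $\chi$ is $1$ if its condition holds and $0$ otherwise.

For entries of $X$ this is (F2). Entries strictly southwest of $X$ commute with every entry of $X$. There remain a column segment $\mathbf c$ to the left of $X$ and a row segment $\mathbf b$ below $X$.

Adjoin a variable $y$ that commutes with $X$ and satisfies $y\mathbf c=q\mathbf cy$, respectively $\mathbf by=qy\mathbf b$. This is a skew polynomial extension, since rescaling a row or column of $Z$ is an automorphism of $M$. Then
$$\begin{pmatrix}y&0\\ \mathbf c&X\end{pmatrix},\qquad\text{respectively}\qquad\begin{pmatrix}X&0\\ \mathbf b&y\end{pmatrix},$$
is a $q$-matrix with determinant $y\Delta=\Delta y$. Applying (F2) and cancelling $y$ gives $\mathbf c\Delta=q\Delta\mathbf c$ and $\mathbf b\Delta=q^{-1}\Delta\mathbf b$. This proves the claim.

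The exponent in (1) is a function of $a$ plus a function of $b$. All terms of $\Delta_{st}$ use the same rows and columns, and $t\le j$. So they all commute with $\Delta$ up to the same scalar.

(2) These minors lie in $A$. They are homogeneous of degree at most $r$, so they remain nonzero in $R$. Collecting the terms of a minor that contain its lower right entry gives
$$\Delta_{ij}=\Delta_{i-1,j-1}Z_{ij}+f\qquad\text{for }(i,j)\in D,$$
$$0=[1,\dots,r,i\,|\,1,\dots,r,j]=dZ_{ij}+f\quad\text{in }R,\qquad\text{for }(i,j)\notin D.\tag{2}$$
In each case $f$ is a polynomial in generators of $A$ that precede $Z_{ij}$. Since $d=\Delta_{rr}$, we can solve for the $Z_{ij}$ one after another. ∎

Lemmas 1 and 2, with (F4), give
$$(\deg R)^2=(\deg A)^2=m^{|D|}/|K|.\tag{3}$$

### Step 3. Counting $K$

Put $\varepsilon=\gcd(m,2)$. Doubling on $G$ has a kernel of size $\varepsilon$ and an image $2G$ of size $m'=m/\varepsilon$.

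A *margin* is a pair $(\rho,\gamma)\in G^n\times G^p$ with $\sum\rho_i=\sum\gamma_j$. The row and column sums of any $v\in G^D$ form a margin. Call a margin *admissible* if all its entries are congruent modulo $2G$ and
$$\begin{aligned}
\rho_i&=-\rho_{i-r}\quad(r<i\le n),&\qquad \gamma_j&=-\gamma_{j-r}\quad(r<j\le p),\\
\rho_i&=\gamma_{p+1-i}\quad(1\le i\le r),&\qquad \gamma_j&=\rho_{n+1-j}\quad(1\le j\le r).
\end{aligned}\tag{4}$$

**Lemma 3.** *If $\kappa$ is the number of admissible margins, then $|K|=\kappa\,\varepsilon^{|D|-(n+p-1)}$.*

*Proof.* Replace $v\in G^D$ by its hook sums
$$h_{ij}=v_{ij}+\sum_{b<j}v_{ib}+\sum_{a<i}v_{aj},\qquad (i,j)\in D.$$
The substitution is unitriangular, so it is a bijection of $G^D$. If $v$ has margin $(\rho,\gamma)$, then $\omega(e_{ij},v)=\rho_i+\gamma_j-2h_{ij}$. Hence $v\in K$ if and only if
$$2h_{ij}=\rho_i+\gamma_j\qquad\text{for all }(i,j)\in D.\tag{5}$$

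*The margin in terms of $h$.* Write $P_i=\rho_1+\dots+\rho_i$ and $Q_j=\gamma_1+\dots+\gamma_j$, both zero for indices $\le0$. Put $T=P_n=Q_p$.

The set $D$ has $n+p-1$ diagonals $j-i=\text{const}$. Let $(i,j)$ be the last cell of one of them. The hooks of the cells on this diagonal tile the rectangle $[1,i]\times[1,j]$, and no cell of $D$ lies strictly southeast of $(i,j)$. Therefore
$$h_{ij}+h_{i-1,j-1}+\cdots=P_i+Q_j-T.\tag{6}$$
The right sides of (6) define a map from margins to $G^{n+p-1}$. It is onto because $h$ is arbitrary, and so it is bijective because there are $m^{n+p-1}$ margins. Thus $v$ has a prescribed margin if and only if (6) holds on every diagonal.

*Solutions with a fixed margin.* The equations (5) are solvable exactly when all the $\rho_i$ and $\gamma_j$ are congruent modulo $2G$, because $D$ contains the first row and column. Assume this holds.

On each diagonal, choose all entries of $h$ except the last so as to satisfy (5). There are $\varepsilon$ choices per entry, so $\varepsilon^{|D|-(n+p-1)}$ in all. Equation (6) then determines the last entry $h_{ij}$. That entry satisfies (5) exactly when
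$$E(i,j):=2(P_i+Q_j-T)-\sum_{0\le a<\min(i,j)}(\rho_{i-a}+\gamma_{j-a})=P_i+Q_j+P_{i-j}+Q_{j-i}-2T$$
is zero.

The last cells of the diagonals are the lattice points, other than the endpoints, on the path
$$(0,p)\to(r,p)\to(r,r)\to(n,r)\to(n,0).$$
At both endpoints $E=0$. Along the four legs, the unit steps change $E$ by
$$\rho_i-\gamma_{p+1-i},\qquad-\gamma_j-\gamma_{j-r},\qquad\rho_i+\rho_{i-r},\qquad\rho_{n+1-j}-\gamma_j,$$
with the index ranges in (4). So $E$ vanishes along the path if and only if (4) holds. ∎

Substituting in (3) gives
$$(\deg R)^2=(\deg A)^2=\varepsilon^{\,n+p-1}(m')^{|D|}/\kappa.\tag{7}$$

**Proof of Theorem 1(a).** For $p=n$, the conditions (4) say that $\rho_i=-\rho_{i-r}$ for $i>r$ and that $\gamma$ is $\rho$ reversed. The totals then agree automatically. So an admissible margin is a choice of $\rho_1,\dots,\rho_r$ in a single coset of $2G$, and $\kappa=\varepsilon(m')^r$. Since $|D|=2N+r$, equation (7) gives
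$$\deg R=\deg A=\varepsilon^{n-1}(m')^N=m^{n-1}(m')^{N-(n-1)}.\qquad∎$$

## 4. The domain property and the localization

In this section $q$ is any nonzero scalar. Let $S=M_q(n,r)\otimes M_q(r,p)$, with generating matrices $X$ and $Y$. Order exponents lexicographically, comparing the $X$-part first. Leading exponents add, as in (L), so $S$ is a domain.

By (F3), $Z\mapsto XY$ defines a homomorphism $\mu:R\to S$. For a minor of size $l\le r$, the leading term of $\mu[I|J]$ comes from $L=\{1,\dots,l\}$. Its exponent is that of
$$\prod_{a=1}^l X_{i_aa}Y_{aj_a}.\tag{8}$$

We use the Robinson–Schensted–Knuth correspondence ([K]; [F, Chapters 3–4]), applied after reversing the columns of the matrix:

**(RSK)** Matrices $u\in\mathbb N^{n\times p}$ with entry sum $w$ are in bijection with pairs of semistandard tableaux of a common shape with $w$ boxes, with entries at most $n$ and at most $p$ respectively. The number of rows of the shape is the greatest length of a *chain* in the support of $u$, that is, of a sequence of cells strictly increasing in both coordinates.

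**Proposition 4** (Goodearl–Lenagan). *The map $\mu$ is injective, so $R$ is a domain.*

*Proof.* Since $\mu$ doubles degrees, it suffices to treat each homogeneous component $R_w$. Let $U$ be the set of exponents with sum $w$ whose support has no chain of length $r+1$. Every other exponent with sum $w$ is the leading exponent of some $Z^u[I|J]$ with $|I|=r+1$. So the monomials with exponents in $U$ span $R_w$, and $\dim R_w\le|U|$.

By (RSK), $|U|$ is the number of pairs of tableaux as above with at most $r$ rows. To such a pair, with columns $I_1,I_2,\dots$ and $J_1,J_2,\dots$, attach the product $[I_1|J_1][I_2|J_2]\cdots\in R_w$.

Consider the leading monomial of its image under $\mu$. By (8), the exponent of $X_{ia}$ counts the entries $i$ in row $a$ of the first tableau. The exponent of $Y_{aj}$ counts the entries $j$ in row $a$ of the second. These numbers determine the pair, so the images are linearly independent. Hence $\dim\mu(R_w)\ge|U|\ge\dim R_w$. ∎

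**Proof of Theorem 1(b).** *Injectivity.* Let $(i,j)\in D$ and $l=\min(i,j)$. By (8), the leading exponents of $\mu(\Delta_{ij})$ and $\mu(\Delta_{i-1,j-1})$ differ by the exponent of $X_{il}Y_{lj}$. These $|D|$ differences are linearly independent. Indeed, for $i>j$ only one involves $X_{ij}$, for $i<j$ only one involves $Y_{ij}$, and the others belong to the $X_{ii}Y_{ii}$.

So the ordered monomials in the $\Delta_{ij}$, $(i,j)\in D$, have images with distinct leading exponents. By Lemma 2(1) these monomials span a subalgebra $B\subseteq A$, which therefore embeds in $R$. By Lemma 2(2), $\operatorname{Frac}B=\operatorname{Frac}A$. Thus every nonzero element of $A$ has a nonzero multiple in $B$, and so has nonzero image in $R$.

*Localization.* We show that $\Lambda=\bigcup_{a\ge0}d^{-a}A\subseteq\operatorname{Frac}R$ is a ring. It suffices to prove $z\Lambda\subseteq\Lambda$ for each generator $z$ of $A$. This is clear for entries of the upper left $r\times r$ block, which commute with $d$.

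For any other $z$, the defining relations give $dz=qzd+f$, where $f$ involves only that block and generators of $A$ preceding $z$. Then
$$zd^{-a}=d^{-1}\bigl(qzd^{1-a}+fd^{-a}\bigr)\in\Lambda$$
by induction on $z$ and on $a$. The same argument works with denominators on the right. So the Ore localization $A[d^{-1}]$ exists and equals $\Lambda$. By (2), $\Lambda$ contains $R$, so it is also $R[d^{-1}]$. ∎

## 5. Rectangular matrices

This section is not needed for Theorem 1. It evaluates (7) for all $p$.

**Theorem 2.** *Let $m,m',m''$ be the orders of the roots of unity $q,q^2,q^4$. Put*
$$g=\gcd(r,n-p),\qquad\alpha=\Bigl\lfloor\frac{n+p-1}2\Bigr\rfloor,\qquad\beta=\Bigl\lfloor\frac{g-1}2\Bigr\rfloor.$$
*Then*
$$\deg R=\deg A=\begin{cases}m^{\alpha}(m')^{(|D|-g)/2-\alpha}&\text{if }(n-p)/g\text{ is even},\\[2pt] m^{\alpha}(m')^{|D|/2-\alpha-\beta}(m'')^{\beta}&\text{if }(n-p)/g\text{ is odd}.\end{cases}$$

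*Proof.* Put $c=n-p$. Using the first line of (4), extend $\rho$ and $\gamma$ to sequences on $\mathbb Z$ that change sign under a shift by $r$. The second line then says that $\gamma_j=\rho_{p+1-j}=\rho_{n+1-j}$ for all $j$. So admissible margins correspond to sequences $\rho:\mathbb Z\to G$ that are constant modulo $2G$ and satisfy
$$\rho_{i+r}=-\rho_i,\qquad\rho_{i+c}=\rho_i,\qquad\rho_1+\dots+\rho_c=0.$$
The last equation expresses the equality of the two totals.

If $c/g$ is even, then $r/g$ is odd. By Bézout's identity the three equations are equivalent to $\rho_{i+g}=-\rho_i$. Hence $\kappa=\varepsilon(m')^g$. In this case $n+p$ is even.

If $c/g$ is odd, shifting by $rc/g$ gives $\rho=-\rho$. The three equations become
$$2\rho=0,\qquad\rho_{i+g}=\rho_i,\qquad\rho_1+\dots+\rho_g=0.$$
In this case $n+p\equiv g\pmod 2$, and there are three possibilities.

- If $m$ is odd, then $\kappa=1$.
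- If $m\equiv2\pmod4$, the congruence condition makes $\rho$ constant, so $\kappa=\gcd(2,g)$.
- If $4\mid m$, the congruence condition is automatic, so $\kappa=2^{g-1}$.

Substituting these values in (7) gives the formulas. ∎

**Block diagonal form.** Suppose the integral normal form of $\omega$ on $\mathbb Z^D$ has nonzero blocks $\left(\begin{smallmatrix}0&b_i\\-b_i&0\end{smallmatrix}\right)$ with positive $b_1\mid b_2\mid\cdots$. Then
$$m^{|D|}/|K|=\prod_i\bigl(m/\gcd(m,b_i)\bigr)^2,$$
and these numbers determine the $b_i$ as $m$ runs over the prime powers. So every $b_i$ is $1$, $2$ or $4$, with multiplicities the exponents of $m$, $m'$ and $m''$ in Theorem 2.

For $p=n$ this is [JJ, Proposition 6.2]. For $p=r$, the number of blocks with entry $4$ was found in [JJ, §4] when $r$ is prime, and the case $p=r$ is studied further in [JP]. For odd $m$, [BLR] expresses $\deg A$ through the cycles of a permutation. I have not found the case $r<p<n$ with $m$ even in the literature.
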